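# Round Complexity of Convex Optimization over Networks of Compressed Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a network of nodes that minimize a sum of smooth convex functions. Every message passes through a lossy link, about which we know only that it removes a fraction $\delta$ of the mean-squared error. The error may be biased and dependent across links. For every network of diameter $D$ and condition number $\kappa$, we show that the number of rounds needed to reach accuracy $\epsilon$ is of order $(D/\delta)\sqrt\kappa\log(1/\epsilon)$. For gossip algorithms with graph condition number $\chi$, the same holds with $\sqrt\chi$ in place of $D$. The upper bounds use the optimal number of gradients, and they match lower bounds for linear-span algorithms up to absolute constants. We obtain tight bounds for non-strongly convex objectives and for summation as well. Our schemes never transfer a vector to high accuracy. Each node keeps the estimate held by the next node and forwards only the innovation, as in a recent scheme for cascaded Gaussian channels.

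## I. Introduction

In distributed learning and estimation, each node holds part of an objective, and the vectors that nodes exchange are usually compressed. Sparsifiers, quantizers and unreliable links share a standard model, the *contractive compressor*. It returns a version of its input whose mean-squared error (MSE) is at most $1-\delta$ times the input energy.

With exact links, the number of rounds is well understood. Scaman et al. [1] showed that a strongly convex objective requires order $D\sqrt\kappa\log(1/\epsilon)$ rounds, and order $\sqrt{\chi\kappa}\log(1/\epsilon)$ rounds for gossip algorithms. Kovalev, Salim and Richtárik [2] attained the latter with the optimal number of gradients.

Less is known under compression. The algorithm of Koloskova, Stich and Jaggi [3] averages vectors in $O(\delta^{-1}\chi^2\log(1/\epsilon))$ rounds. Linearly convergent optimization methods followed [4], [5], with unaccelerated dependence on $\kappa$ and $\chi$.

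For workers attached directly to a server, He et al. [6] proved a lower bound of order $\delta^{-1}\sqrt\kappa\log(1/\epsilon)$. They matched it up to logarithmic factors by compressing each message repeatedly. Gao et al. [7] accelerated error feedback for convex objectives in that setting, and Lin, Kostina and Hassibi [8] treated quantized momentum methods with one worker.

Repeated compression extends to networks, but it pays a logarithm at every hop. The accuracy of a hop must be polynomially small in $D$ or $\chi$, because errors accumulate along the network. It must also be polynomially small in $\kappa$, because momentum accumulates them in time. To our knowledge, it has remained open whether compression costs more than the factor $1/\delta$.

We show that it does not. On every strongly connected network, computing a sum to relative accuracy $\epsilon$ takes (for $\delta,\epsilon\le1/2$)
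$$
\Theta\left(\frac{D+\log(1/\epsilon)}{\delta}\right) \tag{1}
$$
rounds, and minimizing a strongly convex objective takes
$$
\Theta\left(\frac D\delta\sqrt\kappa\,\log\frac1\epsilon\right) \tag{2}
$$
rounds. For gossip algorithms, the worst case over graphs is
$$
\Theta\left(\frac{\sqrt\chi}\delta\sqrt\kappa\,\log\frac1\epsilon\right). \tag{3}
$$
The gain over [3]–[5] is polynomial. The gain over repeated compression is a logarithmic factor, which was the whole remaining gap. On a star, (2) closes the strongly convex gap in [6] for exact gradients, with both directions compressed. As in [1], [6], the lower bounds in (2) and (3) concern linear-span algorithms.

Our starting point is the scheme of Domanovitz, Khina, Philosof and Kochman [9] for a cascade of Gaussian channels with feedback, which builds on [10], [11]. A relay there does not wait to decode. It sends the difference between its estimate and that of its successor. The errors then obey a linear recursion in space and time, which is solved by counting lattice paths. This removes the logarithm per hop, a task for which digital relays use tree codes or hierarchical codes [12], [13].

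The sender of a compressed message knows what was received, so the feedback that [9] requires is free. However, the orthogonality used in [9] is absent, and our source reacts to the estimates, because gradients are evaluated at them. We handle the first difficulty with a cruder recursion. For the second, we take innovations with respect to a predictor built from the optimizer's own dynamics.

Several other ingredients are borrowed. Compressing differences over one hop is standard [3], [14], and [7] combines it with error feedback and momentum. Tracking higher-order differences appears in dynamic consensus [15]. Our treatment of inexact query points follows [16], [17], and we close the loop by a small-gain argument as in [18].

Section II defines the problem, and Section III outlines the argument. Section IV treats a single sum. Section V treats momentum and gossip. Section VI proves (2) and (3), and Section VII concludes.

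### Notation

Vectors lie in a real Hilbert space, such as $\mathbb R^d$ or $\ell^2$. For a random vector $u$, we write $\|u\|_{\mathsf E}=(\mathbb E\|u\|^2)^{1/2}$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

## II. Problem Statement

### A. Communication Model

*Network.* The $n\ge2$ nodes form a strongly connected directed graph of diameter $D$. In each round, every link carries one message.

*Links.* On input $u$, a link produces an output $\mathcal C(u)$, known at both ends, with
$$
\mathbb E\big[\|\mathcal C(u)-u\|^2\,\big|\,u,\text{ past}\big]\le(1-\delta)\|u\|^2. \tag{4}
$$
Nothing else is assumed.

*Gossip.* In this variant the graph is undirected, and each node broadcasts one compressed message per round to its neighbors. The nodes use a symmetric positive semidefinite matrix $W$ whose off-diagonal entries vanish outside the edges. Its kernel consists of the constant vectors, its largest eigenvalue is $1$, and its smallest positive eigenvalue is $1/\chi$.

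*Objective.* Node $i$ can evaluate the gradient of a convex function $f_i$, and this gradient is $L_i$-Lipschitz with $L_i>0$. Let
$$
f=\sum_i f_i,\qquad L=\sum_iL_i .
$$
We assume that $f$ has a minimizer $x^*$, and write $f^*=f(x^*)$. If $f$ is $\mu$-strongly convex, we set $\kappa=L/\mu$. For gossip we take $L_i=L/n$, as is customary. The parameters are known to the nodes.

### B. Performance Measures

*Summation.* Node $i$ holds $p_i$ and outputs $y_i$. The accuracy is $\epsilon$ if $\|y_i-\sum_jp_j\|_{\mathsf E}\le\epsilon\sum_j\|p_j\|$ for all $i$.

*Optimization.* All nodes start at $0$. Define the initial scale $\rho$ by
$$
\rho^2=\|x^*\|^2+\frac{\Gamma_0}{L},\qquad \Gamma_0=\sum_i\frac{\|\nabla f_i(0)\|^2}{L_i}.
$$
The accuracy is $\epsilon$ if $\mathbb E\|y_i-x^*\|^2\le\epsilon\rho^2$ for all $i$. For gossip we require this on average over $i$. Without strong convexity, we require $\mathbb Ef(y_i)-f^*\le\epsilon L\rho^2$ instead.

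*Remark 1 (repetition).* To convey $e$, a sender may transmit $e$, then what is still missing, and so on. By (4), the sum $M$ of $r$ such outputs satisfies
$$
\|e-M\|_{\mathsf E}\le \exp(-\delta r/2)\,\|e\|_{\mathsf E}. \tag{5}
$$
We use (5) only with $r=O(1/\delta)$, that is, to gain a constant factor.

*Remark 2 (unbiased compressors).* An unbiased compressor with variance at most $\omega\|u\|^2$ satisfies (4) with $\delta=1/(1+\omega)$, after its output is scaled by $\delta$.

## III. Detailed Work Overview

We separate communication from optimization by the following notion.

**Definition 1.** A *tracker* has a state $s$, which is a family of vectors stored at the nodes. It has a target $P(s)$ and local outputs $y_i(s)$, all linear in $s$. It also has a seminorm $N(s)$ on square-integrable random states, with three properties.

1. $\sum_iL_i\,\mathbb E\|y_i-P\|^2\le LN^2$.
2. If node $i$ holds $u_i$, the nodes can add $\sum_iu_i$ to $P$ without communicating. This raises $N$ by at most $2\|u\|_*$, where $\|u\|_*^2=L\sum_i\mathbb E\|u_i\|^2/L_i$.
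3. There is a protocol, called a *pass*, that preserves $P$ and divides $N$ by at least $100$.

Section IV builds a tracker whose pass takes $O(D/\delta)$ rounds. Section V builds one for gossip whose pass takes $O(\sqrt\chi/\delta)$ rounds. Section VI shows that a single pass per gradient suffices to run Nesterov's method at its full rate.

## IV. Summation of a Single Set of Vectors

Fix a root $o$, a shortest-path tree directed toward $o$, and a shortest-path tree directed away from $o$. Partial sums travel along the first, and the total travels along the second. Let $\pi(v)$ be the predecessor of $v$ in the second tree.

**Scheme 1.**

*State.* Each node $v$ stores an input $p_v$. For $v\ne o$, both ends of its link toward the root store an estimate $\hat U_v$, and both $v$ and $\pi(v)$ store an estimate $y_v$. Define
$$
U_v=p_v+\sum_{c\to v}\hat U_c,\qquad y_o=U_o,
$$
where the sum runs over the links of the first tree that enter $v$. The *innovations* are
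$$
e_v^\uparrow=U_v-\hat U_v,\qquad e_v^\downarrow=y_{\pi(v)}-y_v .
$$
Each is known to the sender of the corresponding link.

*Step.* Every tree link conveys its current innovation by Remark 1, with $r=\lceil3/\delta\rceil$. At the end of the step, both ends add the received sum to their estimate. Since a link may belong to both trees, we allow $2\lceil3/\delta\rceil$ rounds per step.

For $1\le h\le D$, let $a_h$ be the sum of $\|e_v^\uparrow\|_{\mathsf E}$ over the nodes at distance $D+1-h$ to the root. Let $a_{D+h}$ be the maximum of $\|e_v^\downarrow\|_{\mathsf E}$ over the nodes at distance $h$ from the root. Empty sums and maxima are zero. Set
$$
P=\sum_vp_v,\qquad N=\sum_{h=1}^{2D}a_h .
$$

**Lemma 1.** *In Scheme 1, $\|y_v-P\|_{\mathsf E}\le N$ for every $v$. Over successive steps,*
$$
a_h(t+1)\le\tfrac14a_h(t)+\tfrac54a_{h-1}(t),\qquad a_0\equiv0, \tag{6}
$$
*and consequently $N(t)\le2^{5D-t}N(0)$. The scheme is a tracker with a pass of $5D+7$ steps.*

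The proof is in Appendix A. Recursion (6) is the counterpart of the MSE recursion of [9]. Its coefficients sum to more than one, so the error may grow at first. The growth lasts for only $O(D)$ steps, and it does not depend on the degrees.

**Theorem 1.** *Scheme 1 computes a sum to accuracy $\epsilon$ in $2\lceil3/\delta\rceil(5D+\lceil\log_2(1/\epsilon)\rceil)$ rounds. If $\delta,\epsilon\le1/2$, then on every network there are links satisfying (4) for which every algorithm needs at least $\delta^{-1}\max\{D/2,\ln(1/\epsilon)\}$ rounds.*

The proof is in Appendix A. The converse uses erasure links, along which information advances $\delta$ hops per round on average (cf. [19], [20]).

## V. Momentum and Gossip

### A. Inexact Query Points

Let $t_{-1}=0$, and let $t_j\ge1$ solve $t_j^2-t_j=t_{j-1}^2$. Then $t_0=1$ and $t_j\ge(j+2)/2$.

Fix a horizon $K$ and a restart period $J$. We allow $J=\infty$, and, if $f$ is strongly convex, $J=\lceil8\sqrt\kappa\rceil$. For $k=sJ+j<K$ with $0\le j<J$ (so $s=0$ if $J=\infty$), set
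$$
w_k=4^st_j^2,\qquad \beta_k=\frac{t_j-1}{t_{j+1}},
$$
except that $\beta_k=0$ when $j=J-1$ or $k=K-1$. Set also $w_K=w_{K-1}$. Then
$$
w_0=1,\qquad w_{k+1}\le3w_k,\qquad \beta_0=0,\qquad 0\le\beta_k\le1 . \tag{7}
$$

With $\eta=1/(4L)$ and $p^0=x^0$, consider Nesterov's iteration
$$
x^{k+1}=p^k-\eta g^k,\qquad p^{k+1}=x^{k+1}+\beta_k(x^{k+1}-x^k). \tag{8}
$$
Here $g^k=\sum_ig_i^k$ and $g_i^k=\nabla f_i(y_i^k)$, where the points $y_i^k$ are arbitrary. Define
$$
\Delta_k=\sum_iL_i\|y_i^k-p^k\|^2,\qquad S_k=\sum_i\frac{\|\nabla f_i(x^k)-g_i^k\|^2}{2L_i}.
$$

**Lemma 2.** *For every choice of the query points,*
$$
w_K\big(f(x^K)-f^*\big)+\sum_{k<K}w_k\Big(\frac{S_k}3+\frac\eta4\|g^k\|^2\Big)\le2L\|x^0-x^*\|^2+2\sum_{k<K}w_k\Delta_k. \tag{9}
$$

The proof is in Appendix B. It is the usual one, except that we retain the sum on the left. That sum carries the same weights as the query errors. Hence a query error that is a small constant multiple of $\eta g^k$, or of a scaled gradient difference, does no harm.

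Eliminating $x$ from (8) gives
$$
p^{k+1}=(1+\beta_k)p^k-\beta_kp^{k-1}-\eta\big[(1+\beta_k)g^k-\beta_kg^{k-1}\big]. \tag{10}
$$
Thus, if the receiver extrapolates as the first two terms do, the innovation consists of gradients alone.

### B. The Gossip Tracker

For a family $v=(v_1,\dots,v_n)$, write $|v|^2=\frac1n\sum_i\mathbb E\|v_i\|^2$.

**Scheme 2.**

*State.* Node $i$ stores a private vector $x_i$. Node $i$ and its neighbors store a public estimate $y_i$. Set
$$
P=\frac1n\sum_ix_i,\qquad N=|y-P|+|x-y| .
$$

*Pass.* The nodes run (8) on the single function $\phi(v)=\frac1{2n}\sum_{i,j}W_{ij}\langle v_i,v_j\rangle$, with $\eta=1/4$, no restarts, and horizon $K=\lceil1900\sqrt\chi\rceil$. They start from $x^0=x$ and $y^0=y$. In iteration $k$:

1. Node $i$ computes its entry of $g^k=Wy^k$ from the public estimates, and updates its entries of $x^{k+1}$ and $p^{k+1}$.
2. It forms the prediction $\tilde y_i=(1+\beta_k)y_i^k-\beta_ky_i^{k-1}$, which its neighbors can also form.
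3. It broadcasts $p_i^{k+1}-\tilde y_i$ by Remark 1, with $r=\lceil8/\delta\rceil$. The received sum is added to $\tilde y_i$ to give $y_i^{k+1}$.

The new state is $(x^K,y^K)$.

**Lemma 3.** *Scheme 2 is a tracker with a pass of $O(\sqrt\chi/\delta)$ rounds.*

The proof is in Appendix B. Repeating passes gives the following improvement on [3].

**Theorem 2.** *Starting from $y=0$, compressed gossip attains $|y-P|\le\epsilon|x|$ in $O(\delta^{-1}\sqrt\chi\log(2/\epsilon))$ rounds, where $x$ is the initial family and $0<\epsilon\le1$.*

Indeed, initially $N\le2|x|$, and each pass divides $N$ by $100$.

## VI. Optimization

### A. Tracking the Iterates

We now let the target of a tracker follow the sequence $p^k$ of (8), which no node holds.

The individual gradients in (10) need not vanish at the optimum, so we difference once more. Put $d_i^k=g_i^k-g_i^{k-1}$, and let all quantities with a negative index be zero. Starting from $x^0=0$, subtracting consecutive instances of (10) gives
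$$
p^{k+1}=(2+\beta_k)p^k-(1+\beta_k+\beta_{k-1})p^{k-1}+\beta_{k-1}p^{k-2}+\sum_iu_i^k, \tag{11}
$$
where
$$
u_i^k=-\eta\big[(1+\beta_k)d_i^k-\beta_{k-1}d_i^{k-1}\big].
$$

**Scheme 3.**

*Initialization.* Take any tracker, with $s^0=s^{-1}=s^{-2}=0$.

*Epoch $k=0,\dots,K-1$.*

1. Node $i$ evaluates $g_i^k$ at $y_i^k=y_i(s^k)$ and computes $u_i^k$.
2. The nodes locally replace the state by
$$
(2+\beta_k)s^k-(1+\beta_k+\beta_{k-1})s^{k-1}+\beta_{k-1}s^{k-2}.
$$
3. They add the vectors $u_i^k$, using property 2.
4. They run one pass. The result is $s^{k+1}$.

*Output.* Node $i$ outputs $y_i^K=y_i(s^K)$.

By (11) and linearity, $P(s^k)=p^k$ exactly, whatever the links do. Compression therefore affects (8) only through the query points.

**Lemma 4.** *In Scheme 3,*
$$
w_K\,\mathbb E\big[f(x^K)-f^*\big]\le2L\rho^2,\qquad w_KN(s^K)^2\le\rho^2 .
$$

The proof is in Appendix C. The tracker bounds the query errors by the gradient differences, and Lemma 2 bounds the gradient differences by the query errors. The gain around this loop is below one. Our main result follows.

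**Theorem 3.** *Run Scheme 3 with the tracker of Scheme 1. Each epoch uses one gradient per node and $O(D/\delta)$ rounds, and the following hold at every node.*

1. *With $J=\infty$, we have $\mathbb Ef(y_i^K)-f^*\le20L\rho^2/K^2$.*
2. *If $f$ is strongly convex, $J=\lceil8\sqrt\kappa\rceil$ and $K=sJ$, then $\mathbb E\|y_i^K-x^*\|^2\le3\cdot4^{-s}\rho^2$.*

*With the tracker of Scheme 2, each epoch uses $O(\sqrt\chi/\delta)$ rounds, and both bounds hold on average over the nodes.*

The proof is in Appendix C. Part 2 gives the upper bounds in (2) and (3). It uses $O(\sqrt\kappa\log(1/\epsilon))$ gradients per node, which is optimal even on a single machine [21].

### B. A Matching Lower Bound

An algorithm is *linear-span* if every vector that a node queries, sends or outputs lies in the span of the gradients it has computed and the link outputs it has seen. It may compute any number of gradients between rounds. All our schemes are of this type.

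**Theorem 4.** *There is an absolute constant $c>0$ with the following property. For every network, every $\delta\in(0,1]$ and every $\kappa\ge2$, there are functions on $\ell^2$ and links satisfying (4) such that, after $T$ rounds of any linear-span algorithm, every node has*
$$
\mathbb E\|y_i-x^*\|^2\ge c\,\rho^2\exp\Big(-\frac{13\,\delta T}{D\sqrt\kappa}\Big). \tag{12}
$$
*For gossip on paths with $n$ divisible by $3$, the same holds with $\sqrt\chi/3$ in place of $D$, on an instance with $L_i=L/n$ and condition number $3\kappa$.*

The proof is in Appendix D. It combines the split quadratic of [1] with erasure links, as [6] does for one hop. For $\epsilon$ below an absolute constant, it gives the lower bounds in (2) and (3).

Now take $\kappa=2+(\delta T/D)^2$ and use $f(y)-f^*\ge\frac\mu2\|y-x^*\|^2$. This gives
$$
\mathbb Ef(y_i)-f^*=\Omega\left(\frac{L\rho^2}{2+(\delta T/D)^2}\right),
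$$
so part 1 of Theorem 3 is tight as well.

## VII. Conclusion and Extensions

Table I summarizes the results. For optimization, the cost of compression is a factor of order $1/\delta$ in rounds and a constant factor in gradients.

**Table I.** Number of rounds, up to absolute constants, for small $\epsilon$.

| Task | Reference | Any network | Gossip |
|---|---|---|---|
| Summation | Thms. 1, 2 | $(D+\log\frac1\epsilon)/\delta$ | at most $\sqrt\chi\log\frac1\epsilon\,/\delta$ |
| Convex | Thms. 3, 4 | $D/(\delta\sqrt\epsilon)$ | $\sqrt\chi/(\delta\sqrt\epsilon)$ |
| Strongly convex | Thms. 3, 4 | $D\sqrt\kappa\log\frac1\epsilon\,/\delta$ | $\sqrt{\chi\kappa}\log\frac1\epsilon\,/\delta$ |

Several questions remain. First, our lower bounds are for the worst links allowed by (4), and these fail simultaneously. Independent unbiased errors can average out, as they do at a server [22]. We do not determine how much this helps on a general graph.

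Second, Theorem 4 is limited to linear-span algorithms, and we count messages rather than bits.

Finally, we assumed exact gradients, a fixed graph and a common $\delta$. Stochastic gradients, changing graphs and links of unequal quality are natural next steps.

## Appendix A: Proofs for Section IV

*Proof of Lemma 1.* Summing the definition of $U_v$ over all $v$ gives $U_o=P-\sum_{v\ne o}e_v^\uparrow$. Moreover, $y_v$ equals $U_o$ minus the sum of the innovations $e^\downarrow$ along the path from $o$ to $v$. The triangle inequality gives $\|y_v-P\|_{\mathsf E}\le N$, which implies property 1.

Adding $u_v$ to $p_v$ changes only $e_v^\uparrow$ if $v\ne o$, and only the innovations $e^\downarrow$ at distance one if $v=o$. By the Cauchy–Schwarz inequality, $N$ grows by at most $\sum_v\|u_v\|_{\mathsf E}\le\|u\|_*$. This is property 2.

Consider one step. By (5), a link with innovation $e$ delivers a sum $M$ with $\|e-M\|_{\mathsf E}\le\frac14\|e\|_{\mathsf E}$. Hence $\|M\|_{\mathsf E}\le\frac54\|e\|_{\mathsf E}$. The new innovations are
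$$
e_v^\uparrow-M_v^\uparrow+\sum_{c\to v}M_c^\uparrow,\qquad e_v^\downarrow-M_v^\downarrow+M^\downarrow_{\pi(v)},
$$
where $M_o^\downarrow$ stands for $\sum_{c\to o}M_c^\uparrow$. Summing the norms over each level of the first tree, and maximizing over each level of the second, gives (6).

Unroll (6) along lattice paths. A path of $t$ steps that advances $j$ levels has weight $(5/4)^j(1/4)^{t-j}$. There are $\binom tj$ such paths from each starting level, and $j<2D$. Therefore
$$
N(t)\le N(0)\,4^{-t}\sum_{j<2D}\binom tj5^j\le N(0)\,25^D2^{-t}\le2^{5D-t}N(0).
$$
Steps do not change $P$, and $2^7\ge100$. This is property 3. ∎

*Proof of Theorem 1.* Start with all estimates equal to zero. Then $N(0)\le\sum_v\|p_v\|$, and Lemma 1 gives the upper bound.

For the converse, toss a fresh coin of bias $\delta$ in each round. On heads, call the round *open* and let all links be exact. On tails, let all links output zero. Then (4) holds. The number $B$ of open rounds among the first $T$ is binomial with mean $\delta T$.

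Choose nodes $a,b$ such that the distance from $a$ to $b$ is $D$. Give $a$ a unit vector with a random sign, and give the other nodes zero. On the event $B<D$, the output of $b$ is independent of the sign. Thus accuracy $\epsilon$ requires $\Pr(B<D)\le\epsilon^2$.

For $\delta\le1/2$, we have $\Pr(B<D)\ge(1-\delta)^T\ge \exp(-2\delta T)$, so $T\ge\ln(1/\epsilon)/\delta$. If $T\le D/(2\delta)$, Markov's inequality gives $\Pr(B<D)\ge1/2>\epsilon^2$. Hence $T>D/(2\delta)$. ∎

## Appendix B: Proofs for Section V

We use the standard inequalities for a convex function with an $L_i$-Lipschitz gradient [21, Thm. 2.1.5]:
$$
\frac{\|\nabla f_i(x)-\nabla f_i(y)\|^2}{2L_i}\le f_i(x)-f_i(y)-\langle\nabla f_i(y),x-y\rangle\le\frac{L_i}2\|x-y\|^2. \tag{13}
$$

*Proof of Lemma 2.* Consider one period between restarts, and index its iterations by $j$. Define
$$
z^0=x^0,\qquad z^{j+1}=z^j-t_j\eta g^j .
$$
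We claim that, at every iteration of the period,
$$
t_j^2p^j=t_{j-1}^2x^j+t_jz^j . \tag{14}
$$
This holds for $j=0$. If it holds for $j$, then $t_j(p^j-x^j)=z^j-x^j$, so $z^{j+1}=x^j+t_j(x^{j+1}-x^j)$. The definition of the momentum coefficient then gives (14) for $j+1$.

Let $\ell(v)=\sum_i[f_i(y_i^j)+\langle g_i^j,v-y_i^j\rangle]$. This is an affine function with slope $g^j$. By (13),
$$
\ell(x^j)\le f(x^j)-S_j,\qquad \ell(z^j)\le f^*+\langle g^j,z^j-x^*\rangle .
$$
Also by (13), and since $\|x^{j+1}-y_i^j\|^2\le2\eta^2\|g^j\|^2+2\|p^j-y_i^j\|^2$,
$$
f(x^{j+1})\le\ell(p^j)-\tfrac34\eta\|g^j\|^2+\Delta_j .
$$
By (14) and $t_j^2=t_{j-1}^2+t_j$, we have $t_j^2\ell(p^j)=t_{j-1}^2\ell(x^j)+t_j\ell(z^j)$. Finally,
$$
\frac{\|z^{j+1}-x^*\|^2}{2\eta}=\frac{\|z^j-x^*\|^2}{2\eta}-t_j\langle g^j,z^j-x^*\rangle+\frac{t_j^2\eta}2\|g^j\|^2 .
$$
Put $V_j=t_{j-1}^2(f(x^j)-f^*)+2L\|z^j-x^*\|^2$. Since $1/(2\eta)=2L$, these relations combine to give
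$$
V_{j+1}\le V_j-t_{j-1}^2S_j-t_j^2\Big(\frac\eta4\|g^j\|^2-\Delta_j\Big).
$$
For $j\ge1$, we have $t_{j-1}^2/t_j^2=1-1/t_j\ge1/3$. For $j=0$, we have $p^0=x^0$, so $S_0\le\Delta_0/2$. In both cases,
$$
V_{j+1}\le V_j-t_j^2\Big(\frac{S_j}3+\frac\eta4\|g^j\|^2-2\Delta_j\Big). \tag{15}
$$

At a restart, $t_{J-1}^2\ge16\kappa$. Strong convexity then gives
$$
V_J\ge16\kappa\cdot\frac\mu2\|x^J-x^*\|^2=4\cdot2L\|x^J-x^*\|^2,
$$
which is four times the initial potential of the next period. Multiply (15) by $4^s$ in period $s$ and sum to obtain (9). ∎

For nonnegative sequences, we use the norm $\|a\|_w=(\sum_kw_ka_k^2)^{1/2}$. The sum runs over $0\le k\le K$ for errors, and over $0\le k<K$ for gradients and their differences. By (7), delaying a sequence by $m$ steps multiplies this norm by at most $2^m$.

*Proof of Lemma 3.* Property 1 holds because $L_i=L/n$. For property 2, node $i$ adds $nu_i$ to $x_i$. Each of the two terms of $N$ grows by at most $|nu|=\|u\|_*$.

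Now consider a pass that starts with error $N$. Equip families with the inner product $\frac1n\sum_i\langle u_i,v_i\rangle$. Then $\phi$ has gradient $Wv$ and smoothness constant $1$. The constant family $P$ minimizes $\phi$, and $|x-P|\le N$. Every $g^k$ has average zero, so all $x^k$ and $p^k$ have average $P$.

Let $\varepsilon_k=|p^k-y^k|$ and $G_k=|g^k|$. Then $\varepsilon_0\le N$. Since $\exp(-4)\le1/40$, equations (5) and (10) give
$$
\varepsilon_{k+1}\le\tfrac1{40}\big[2\varepsilon_k+\varepsilon_{k-1}+\eta(2G_k+G_{k-1})\big].
$$
Taking weighted norms,
$$
\|\varepsilon\|_w\le N+\tfrac15\|\varepsilon\|_w+\tfrac15\eta\|G\|_w .
$$
Put $Z=\frac\eta4\|G\|_w^2$. Since $\eta=1/4$, it follows that
$$
\|\varepsilon\|_w^2\le\Big(\tfrac54N+\tfrac14\eta\|G\|_w\Big)^2\le4N^2+\tfrac18Z .
$$
Apply Lemma 2 to $\phi$ and take expectations:
$$
w_K\,\mathbb E\phi(x^K)+Z\le2N^2+2\|\varepsilon\|_w^2\le10N^2+\tfrac14Z .
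$$
Thus $w_K\mathbb E\phi(x^K)\le10N^2$ and $Z\le14N^2$, which gives $w_K\varepsilon_K^2\le6N^2$.

We have $w_K\ge K^2/4$, $p^K=x^K$, and $\mathbb E\phi(x^K)\ge|x^K-P|^2/(2\chi)$. Therefore
$$
|x^K-P|\le\frac{9\sqrt\chi\,N}K,\qquad \varepsilon_K\le\frac{5N}K .
$$
The new error is at most $|x^K-P|+2\varepsilon_K\le19\sqrt\chi\,N/K\le N/100$. ∎

## Appendix C: Proofs for Section VI-A

*Proof of Lemma 4.* All second moments are finite, by induction from (4) and the Lipschitz property of the gradients. Put
$$
N_k=N(s^k),\qquad \Gamma_k=\sum_i\frac{\|d_i^k\|^2}{L_i},\qquad \gamma_k=\|d^k\|_*=(L\,\mathbb E\Gamma_k)^{1/2}.
$$
For $k=0$, this agrees with the earlier definition of $\Gamma_0$. Put also
$$
Q=L\|N\|_w^2,\qquad Z=\sum_{k<K}w_k\,\mathbb E\Big(\frac{S_k}3+\frac\eta4\|g^k\|^2\Big).
$$
By property 1, $\sum_{k<K}w_k\mathbb E\Delta_k\le Q$.

*Step 1: the tracker.* The coefficients of the predictor have absolute values at most $3$, $3$ and $1$. Also $\|u^k\|_*\le\eta(2\gamma_k+\gamma_{k-1})$. Since $N$ is a seminorm, properties 2 and 3 give
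$$
N_{k+1}\le\tfrac1{100}\big[3N_k+3N_{k-1}+N_{k-2}+4\eta\gamma_k+2\eta\gamma_{k-1}\big],\qquad N_0=0 .
$$
Taking weighted norms gives $100\|N\|_w\le26\|N\|_w+16\eta\|\gamma\|_w$. Hence $\|N\|_w\le\eta\|\gamma\|_w/4$. As $\eta L=1/4$,
$$
256\,Q\le\sum_{k<K}w_k\,\mathbb E\Gamma_k. \tag{16}
$$

*Step 2: the gradient differences.* For $k\ge1$, write
$$
d_i^k=\big[g_i^k-\nabla f_i(x^k)\big]+\big[\nabla f_i(x^k)-\nabla f_i(y_i^{k-1})\big].
$$
Since $x^k=p^{k-1}-\eta g^{k-1}$,
$$
\Gamma_k\le4S_k+2\sum_iL_i\|x^k-y_i^{k-1}\|^2\le4S_k+\eta\|g^{k-1}\|^2+4\Delta_{k-1}.
$$
Using $w_k\le3w_{k-1}$, we get
$$
\sum_{k<K}w_k\,\mathbb E\Gamma_k\le\Gamma_0+12Z+12Q .
$$
Together with (16), this yields
$$
Q\le\frac{\Gamma_0}{244}+\frac Z{20}. \tag{17}
$$

*Step 3: closing the loop.* Taking expectations in Lemma 2,
$$
w_K\,\mathbb E[f(x^K)-f^*]+Z\le2L\|x^*\|^2+2Q .
$$
Substituting (17) gives
$$
w_K\,\mathbb E[f(x^K)-f^*]+\tfrac9{10}Z\le2L\rho^2 .
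$$
This proves the first claim, and it shows that $Z\le\frac{20}9L\rho^2$. By (17), $Q\le L\rho^2$. Since $Lw_KN_K^2\le Q$, the second claim follows. ∎

*Proof of Theorem 3.* For any $x$ and $y$, smoothness gives
$$
f(y)\le f(x)+\frac{\|\nabla f(x)\|^2}{2L}+L\|y-x\|^2 .
$$
By (13) applied to $f$, the middle term is at most $f(x)-f^*$. Hence
$$
f(y)-f^*\le2\big(f(x)-f^*\big)+L\|y-x\|^2 .
$$
Take $x=x^K$, which equals $p^K$ because $\beta_{K-1}=0$. For Scheme 1, Lemma 1 gives $\mathbb E\|y_i^K-x^K\|^2\le N_K^2$ at every node. For Scheme 2, this holds on average. By Lemma 4,
$$
\mathbb Ef(y_i^K)-f^*\le\frac{5L\rho^2}{w_K}.
$$
If $J=\infty$, then $w_K\ge K^2/4$, which proves part 1. If $K=sJ$, then $w_K=4^{s-1}t_{J-1}^2\ge4^{s+1}\kappa$. Multiplying the last display by $2/\mu$ proves part 2. The round counts are those of Lemmas 1 and 3. ∎

## Appendix D: Proof of Theorem 4

Use the links of Appendix A, and again let $B$ count the open rounds. Choose nodes $a,b$ such that the distance from $a$ to $b$ is $D$.

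Let $\mu=1$ and $\lambda=(\kappa-1)/5$. For $x=(x_1,x_2,\dots)\in\ell^2$, with the convention $x_0=1$, set
$$
f_a(x)=\frac{\|x\|^2}2+\frac\lambda2\sum_{j\ge0\text{ even}}(x_j-x_{j+1})^2,\qquad
f_b(x)=\frac\lambda2\sum_{j\text{ odd}}(x_j-x_{j+1})^2 .
$$
All other nodes hold the zero function. Valid smoothness constants for $f_a$ and $f_b$ are $1+2\lambda$ and $2\lambda$. Adding $\lambda/n$ to the constant of every node makes all of them positive and gives $L=\kappa$.

The minimizer is $x_j^*=q^j$, where $q\in(0,1)$ solves $\lambda(q+q^{-1}-2)=1$. Since $2\cosh u-2\ge u^2$,
$$
\ln(1/q)\le\lambda^{-1/2}\le\sqrt{10/\kappa}\le\sqrt5 .
$$
Also $\Gamma_0/L\le\lambda^2/(2\lambda\cdot5\lambda)=1/10$ and $\|x^*\|\ge q$. Hence $q^2\|x^*\|^2\ge c\rho^2$ for an absolute constant $c>0$.

Suppose that a vector is supported on its first $m$ coordinates. The gradient of $f_a$ there can involve coordinate $m+1$ only if $m$ is even, and the gradient of $f_b$ only if $m$ is odd. Neither involves a later coordinate.

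Thus coordinate $2j-1$ first appears at $a$. Coordinate $2j$ can appear only after coordinate $2j-1$ has reached $b$, which takes at least $D$ further open rounds. After $T$ rounds, every available vector is therefore supported on its first $2B/D+1$ coordinates. It follows that
$$
\|y_i-x^*\|^2\ge q^{2(2B/D+1)}\|x^*\|^2 .
$$
Jensen's inequality and $\mathbb EB=\delta T$ give (12), because $4\sqrt{10}\le13$.

For gossip, take a path with $n=3m$ nodes, and let $W$ be its Laplacian divided by its largest eigenvalue. Then $\chi\le n^2$. Give $f_a/m$ to each of the first $m$ nodes and $f_b/m$ to each of the last $m$. Every local function is $(3\kappa/n)$-smooth, so we may take $L=3\kappa$, and $\Gamma_0/L\le1/10$ still holds. The two groups are at distance more than $n/3\ge\sqrt\chi/3$, and the same argument applies. ∎
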